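\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{Rem}[theor]{Remark}

\newcommand{\BZ}{{\bf Z}}
\newcommand{\BQ}{{\bf Q}}
\newcommand{\BR}{{\bf R}}
\newcommand{\BC}{{\bf C}}
\newcommand{\BP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mtr}[1]{\overline{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}

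\begin{document}
\title{Torsion forms of $\BP^1$-bundles from the spectrum of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"ohler's formula for the analytic torsion forms of a fibration by
projective lines is given an elementary proof. The Euler sequence provides a
recursion in the degree of the line bundle, and the eigenvectors of the
Laplacian on the sphere single out its solution. Neither the Bismut--Goette
comparison theorem nor equivariant Bott--Chern currents are needed.
\end{abstract}

\section{Introduction}
In this note the analytic torsion forms of a $\BP^1\BC$-bundle are computed
from their definition, their $dd^c$-equation and the spectral decomposition
of the round sphere.

Bismut and K\"ohler (\cite{BK} 1992) introduced these forms, building on work
of Bismut--Gillet--Soul\'e (\cite{BGS2} 1988) and Gillet--Soul\'e
(\cite{GSZ} 1991). They are the analytic part of the direct image in the
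arithmetic Riemann--Roch theorem (\cite{GRS} 2008). Explicit values in
positive degree were found for torus fibrations (\cite{K3} 2000) and for
Hirzebruch surfaces (\cite{Mou2} 2006). K\"ohler (\cite{K4} 2022) then
obtained the following result, which he recently used to derive a full
asymptotic expansion for high powers of $\cO(1)$ (\cite{K5} 2026).

Let $\cH_m=\sum_{j=1}^m\frac1j$ and let
\[
R(x):=\sum_{m\geq1\text{ odd}}
\bigl(2\zeta'(-m)+\cH_m\zeta(-m)\bigr)\frac{x^m}{m!}
\]
be the Gillet--Soul\'e series. Define an operation $*$ on
$x^{-2}\BR[[x^2]]$ termwise by $(x^{-2})^*:=0$ and
$(x^{2m})^*:=(2\cH_{2m+1}-\cH_m)x^{2m}$ for $m\geq0$.

\begin{theor}[{\cite[Th.~1.1]{K4}}]\label{main}
Let $\mtr E$ be a Hermitian holomorphic vector bundle of rank $2$ on a complex
manifold $B$. Equip the bundle of lines $\pi:\BP E\to B$ with the form
$\omega=2\pi c_1(\mtr{\cO(1)})$. For $\ell\in\BZ$ and $n:=\ell+1$ define a
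power series $T_\ell$ by
\[
T_\ell(x^2):=\sum_{k=1}^{|n|}\frac{\sinh\frac{(2k-|n|)x}2}{\sinh\frac x2}\log k
-\left(\frac{\cosh\frac{nx}2}{x\sinh\frac x2}\right)^*
+\frac{\cosh\frac{nx}2}{\sinh\frac x2}R(x).
\]
Then
\[
T_\pi(\mtr{\cO(\ell)})=e^{-\frac\ell2c_1(\mtr E)}\,
T_\ell\bigl(c_1(\mtr E)^2-4c_2(\mtr E)\bigr)
\]
as closed forms, and hence in $H^{2\bullet}(B,\BR)$.
\end{theor}
The substitution $x=it$ gives the trigonometric expression used in \cite{K4}.

The only earlier proof known to us is the one in \cite{K4}. It starts from the
equivariant torsion of a rotation (\cite{K1}) and passes to the Lie algebra by
the main theorem of Bismut and Goette's memoir \cite{BG}. The resulting
correction terms are evaluated using the appendix of \cite{B2} and a detailed
analysis of Bismut's equivariant Bott--Chern current near the fixed points.

None of these ingredients occurs below, nor does an immersion formula or an
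arithmetic Riemann--Roch theorem. We never let the rotation angle be a nonzero
number in an asymptotic argument, so nothing has to be localized at the fixed
points. The three standard facts which we quote are stated in
section~\ref{sForms}. They show that the torsion form is given by a power
series $\tau_n(x)$ (section~\ref{sLie}) and that
$\tau_{n+1}-2\cosh\frac x2\,\tau_n+\tau_{n-1}$ is an elementary expression
(section~\ref{sEuler}). This leaves an unknown multiple of $\cosh\frac{nx}2$,
which is where $R$ appears. To find it we split $\tau_n$ into the derivative of
an explicit zeta function and a local term (section~\ref{sSplit}). Of the local
term only the leading part for $n\to\infty$ is needed, and in this limit the
relevant operators commute (section~\ref{sHigh}). The proof is completed in
section~\ref{sFinal}.

Several of the tools have a history. Proposition~\ref{split} is an instance of
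the variation formula for Bott--Chern forms (\cite{BGS1}), and a deformation of
this kind is also the starting point of \cite{BG}. Proposition~\ref{zeta} is a
computation of the type made by Zagier (\cite[Appendix]{GSZ}) and K\"ohler
(\cite{K2}). Lemma~\ref{three} is a form of the Gelfand--Naimark formulas for
representations of ${\bf SL}_2(\BC)$ (\cite{N}). Bott--Chern classes of the
Euler sequence were used in related computations in \cite{GSZ} and
\cite{Mou1}, and the study of torsion for high powers of a line bundle goes
back to \cite{BV}. The integral expression \eqref{star} for $*$ is taken from
\cite{K4}.

\section{Analytic torsion forms}\label{sForms}
Let $\gamma$ be a function on $\BR^+$ which has an asymptotic Laurent expansion
at $0$ and satisfies $\gamma(t)=\gamma(\infty)+O(t^{-1/2})$ at infinity. We
write $\CT\gamma$ for the constant term of the expansion and put
\[
\cM\gamma:=\frac\partial{\partial s}\Big|_{s=0}\frac{-1}{\Gamma(s)}
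\int_0^\infty t^{s-1}\bigl(\gamma(t)-\gamma(\infty)\bigr)\,dt,
\]
where the integrals over $]0,1]$ and $[1,\infty[$ are continued separately to
$s=0$. Note that $\cM(1)=\cM(1/t)=0$.

\begin{defin}[{\cite[Def.~3.8]{BK}}]
Let $\pi:Y\to B$ be a K\"ahler fibration and $\mtr F\to Y$ a Hermitian
holomorphic vector bundle with locally free direct images. Let $B_t$ be the
Bismut superconnection and $N_t$ the number operator. The \emph{torsion form}
is $T_\pi(\mtr F):=\cM(\Phi\Trs N_te^{-B_t^2})$, where $\Phi$ multiplies forms
of degree $2p$ by $(2\pi i)^{-p}$.
\end{defin}
By construction $T_\pi$ commutes with base change, is additive on orthogonal
sums and satisfies
$T_\pi(\pi^*\mtr E\otimes\mtr F)=\ch(\mtr E)T_\pi(\mtr F)$.
We shall use three further facts.

\medskip\noindent
{\bf (I) Compact structure group.}
(\cite{B1}, \cite[ch.~10.7]{BeGeVe}, \cite[(2.40), (2.74)]{BG}.)
Set $\fA^j:=\fA^{0,j}(\BP^1\BC,\cO(\ell))$ and let $N$ act on $\fA^j$ as $j$.
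An element $X\in\mathfrak u(2)$ acts on $\fA^\bullet$ as $-L_X$. It induces a
vector field $X$ with a moment map $\mu_X$, linear in $X$, such that
$d\mu_X=\iota_X\omega$. Put
\[
C_{X,t}:=\sqrt t\,(\db+\db^*)
-\frac1{2\sqrt t}\bigl(i\,\db\mu_X\wedge{}+\iota_{X^{0,1}}\bigr).
\]
For $\mtr{\cO(\ell)}\to\BP E$ one has $B_t=\nabla+C_{X,t}$ and
$N_t=N-i\mu_X/t$, where $\nabla$ is induced by the Chern connection of $\mtr E$
and $-X$ is its curvature $\Omega^E$. The Bianchi identity gives
$B_t^2=L_X+C_{X,t}^2$. Thus $\Phi\Trs N_te^{-B_t^2}$ is obtained by inserting
$X=-\Omega^E/2\pi i$ in the Taylor series of the Ad-invariant function
\begin{equation}\label{integrand}
X\mapsto\Trs\Bigl(N-\frac{i\mu_X}t\Bigr)\exp(-L_X-C_{X,t}^2).
\end{equation}

\medskip\noindent
{\bf (II) The $dd^c$-equation.} (\cite[Th.~3.9]{BK}.)
Set $dd^c:=\frac i{2\pi}\partial\db$. If $F$ has no higher direct images and
$\pi_*\mtr F$ carries the $L^2$-metric, then
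\[
dd^cT_\pi(\mtr F)=\ch(\pi_*\mtr F)-\int_{Y/B}\Td(\mtr{T\pi})\ch(\mtr F).
\]
For an exact sequence ${\cal F}:0\to\mtr F{}'\to\mtr F\to\mtr F{}''\to0$ we
normalize Bott--Chern classes by
$dd^c\widetilde\phi({\cal F})=\phi(\mtr F{}'\oplus\mtr F{}'')-\phi(\mtr F)$. If
the three bundles have no higher direct images, then modulo
${\rm im}\,\partial+{\rm im}\,\db$
\begin{equation}\label{ses}
T_\pi(\mtr F{}')-T_\pi(\mtr F)+T_\pi(\mtr F{}'')
=\widetilde\ch(\pi_*{\cal F})-\int_{Y/B}\Td(\mtr{T\pi})\widetilde\ch({\cal F}).
\end{equation}
This consequence is well known (compare \cite[Prop.~3.1]{R}). Indeed, the
difference of the two sides is $dd^c$-closed, commutes with base change and
vanishes for orthogonally split sequences. Deform ${\cal F}$ to such a sequence
over $B\times\BP^1\BC$ as in \cite[1.2]{GS}. By the Poincar\'e--Lelong formula
the difference takes the same value at $0$ and at $\infty$.

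\medskip\noindent
{\bf (III) The Euler sequence.} (\cite[sections 2, 3]{Mou1}, \cite[Cor.~1]{T}.)
Let $\sigma$ be the vertical component of $c_1(\mtr{\cO(1)})$. The sequence
\[
{\cal E}:0\to\cO(-1)\to\pi^*E\to\cO(1)\otimes\pi^*\det E\to0
\]
with the induced metrics has $\widetilde c_1({\cal E})=0$ and
$\widetilde c_2({\cal E})=-\sigma$.

\section{\texorpdfstring{Lie algebra equivariant torsion on $\BP^1\BC$}
{Lie algebra equivariant torsion on P1C}}\label{sLie}
We use the coordinate $z=z_1/z_0$ and the frame $z_0^\ell$ of $\cO(\ell)$, and
we set
\[
\vp:=\frac1{1+|z|^2},\qquad\eta:=\frac{\bar z}{1+|z|^2}.
\]
Then $\omega=i\vp^2dz\wedge d\bar z$ and
$\db^*(f\,d\bar z)=-\vp^{-2}(\partial_z-\ell\eta)f$. Let $\iota$ be the
contraction with $\bar z\partial_{\bar z}$, so that $\iota=[\db^*,\vp]$, and put
\[
\square:=\db\db^*+\db^*\db,\qquad K:=\db\iota+\iota\db .
\]
For $X={\rm diag}(-\frac x2,\frac x2)$, $x\in i\BR$, write $-L_X=xM$. On $\fA^0$
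one has $K=\bar z\partial_{\bar z}$ and
$M=\frac\ell2-z\partial_z+\bar z\partial_{\bar z}$. The operator $M$ commutes
with $\db$, $\db^*$, $\iota$ and $\vp$. With $n=\ell+1$ define
\[
\gamma_n(t):=\Trs\Bigl(N-\frac{x\vp}t\Bigr)e^{xM-t\square-xK},\qquad
\tau_n(x):=\cM\gamma_n\in\BC[[x]].
\]
Here and below such traces are expanded by Duhamel's formula as \emph{formal}
power series in all parameters except $t$. Statements about their dependence
on $t$ refer to each coefficient separately.

\begin{prop}\label{reduce}
The series $\tau_n$ is even and $\tau_{-n}=\tau_n$. One has
$T_\pi(\mtr{\cO(\ell)})=e^{-\frac\ell2c_1(\mtr E)}\tau_n(x)$ with
$x^2=c_1(\mtr E)^2-4c_2(\mtr E)$.
\end{prop}
\begin{proof}
The supertrace of $e^{xM-t\square-xK}$ does not depend on $t$, as its
derivative is the supertrace of a supercommutator with $\db$. So adding
constants to $N$ or to $\vp$ does not change $\tau_n$.

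The element $X$ above induces the vector field
$x(z\partial_z-\bar z\partial_{\bar z})$. Hence $\iota_{X^{0,1}}=-x\iota$ and
$i\mu_X=x(\vp+{\rm const})$, and therefore
\[
e^{-x\vp/2t}\,C_{X,t}\,e^{x\vp/2t}=\sqrt t\,\bigl(\db+\db^*+\tfrac xt\iota\bigr).
\]
The square of this operator is $t\square+xK$. Thus $\cM$ applied to
\eqref{integrand} gives $\tau_n$, which is even by Ad-invariance. The centre of
$\mathfrak u(2)$ contributes the factor $e^{-\frac\ell2\Tr X}$, and
$x^2=(\Tr X)^2-4\det X$. Now (I) yields the formula for $T_\pi$.

Transposition with respect to the Serre pairing replaces $n$ by $-n$ and
$(\Trs,N,\vp,\square,M,K)$ by $(-\Trs,1-N,\vp,\square,-M,-K)$. The isometry
$z\mapsto-1/z$ restores the signs of $M$ and $K$ and turns $\vp$ into $1-\vp$.
By the first paragraph, $\tau_{-n}=\tau_n$.
\end{proof}

\section{The spectrum of the sphere}\label{sSpec}
In sections \ref{sSpec}--\ref{sEuler} we assume $n\geq1$. We use the
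abbreviations
\[
\lambda_k:=k(k+n),\qquad\chi_j:=\frac{\sinh\frac{jx}2}{\sinh\frac x2},\qquad
\psi(x):=\frac x{\sinh\frac x2}.
\]
The ${\bf SU}(2)$-module $\fA^0$ is the completed sum of the irreducible modules
$V_k$, $k\geq0$, of dimension $2k+n$. Here $V_k$ consists of the harmonic
polynomials on $\BC^2$ of bidegree $(\ell+k,k)$, divided by
$(|z_0|^2+|z_1|^2)^k$. Since $\vp=1-z\eta$, its elements are polynomials in $z$
and $\eta$, and $\eta^k\in V_k$. Direct differentiation shows
\begin{equation}\label{monomials}
\square(z^p\eta^k)=\lambda_kz^p\eta^k-pk\,z^{p-1}\eta^{k-1},\qquad
K(z^p\eta^k)=k(z^p\eta^k-z^{p+1}\eta^{k+1}).
\end{equation}
Thus $\square=\lambda_k$ on $V_k$, and the trace of $e^{xM}$ on $V_k$ is
$\chi_{2k+n}$. The space $\fA^1$ is the completed sum of the $\db V_k$,
$k\geq1$. As $\db$ commutes with $\square$, $M$ and $K$, we denote these
summands by $V_k$ as well.

\begin{lemma}\label{three}
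Set $\nu:=2k+n$. There are bases $(f_{k,m})$ of the $V_k$, indexed by
$m=\frac{1-\nu}2,\dots,\frac{\nu-1}2$, such that $Mf_{k,m}=mf_{k,m}$ and, for
$k\geq1$,
\begin{gather*}
Kf_{k,m}=-kf_{k+1,m}+b_kf_{k,m}+c_kf_{k-1,m},\\
b_k=\frac{2m\lambda_k}{\nu^2-1},\qquad
c_k=\frac{((\nu-1)^2-4m^2)(k+n-1)\lambda_k}{4\nu(\nu-1)^2(\nu-2)}.
\end{gather*}
\end{lemma}
Note that $c_k=0$ whenever $f_{k-1,m}$ is not defined.
\begin{proof}
The ${\bf SU}(2)$-conjugates of $K$ span a copy of the adjoint representation.
So $KV_k\subset V_{k+1}\oplus V_k\oplus V_{k-1}$ by the Clebsch--Gordan rule.
Put $p:=\frac{\nu-1}2-m$. By \eqref{monomials} the vector of weight $m$ in
$V_k$ can be normalized as
\begin{gather*}
f_{k,m}=z^p\eta^k-g_1z^{p-1}\eta^{k-1}+g_2z^{p-2}\eta^{k-2}-\dots,\\
g_1=\frac{pk}{\nu-1},\qquad g_2=\frac{p(p-1)k(k-1)}{2(\nu-1)(\nu-2)}.
\end{gather*}
Let $g_1^+,g_2^+$ be the same expressions for $(p+1,k+1,\nu+2)$. Comparing the
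three leading coefficients of $Kf_{k,m}$ gives the factor $-k$ and
\[
b_k=k+(k-1)g_1-kg_1^+,\qquad c_k=kg_2^++(b_k-k+1)g_1-(k-2)g_2 .
\]
These simplify to the stated values.
\end{proof}

For $q\geq0$ define differential operators $A_{q,j}$ of order $\leq q+j$ by the
expansion in $t$ of
\begin{equation}\label{Aqj}
A_q(t):=(-1)^q\int_{0\leq u_1\leq\dots\leq u_q\leq1}
K(u_1t)\cdots K(u_qt)\,du=\sum_{j\geq0}t^jA_{q,j},
\end{equation}
where $K(u):=e^{-u\square}Ke^{u\square}$ on $\bigoplus V_k$. By Duhamel's
formula, $A_q(t)e^{-t\square}$ is the coefficient of $y^q$ in
$e^{-t\square-yK}$. For an operator $P$ let $P[k]$ be the trace of its block
$V_k\to V_k$. Define linear forms $\Lambda_j$ on polynomials in $k$ by
\[
\Lambda_0(k^m):=\zeta(-m),\qquad
\Lambda_j(f):=\frac{\partial^{j-1}}{\partial k^{j-1}}\Big|_{k=0}
\frac{f(k)}{(k+n)^j}\quad(j\geq1).
\]

\begin{lemma}\label{heat}
Let $P$ be a differential operator on $\fA^0$ or on $\fA^1$. Then $P[k]$ is a
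polynomial in $k$. The function $\Tr PA_q(t)e^{-t\square}$ is bounded for
$t\geq1$ and has an asymptotic Laurent expansion at $0$. In the case of $\fA^1$
it decays exponentially, and its constant term is the finite sum
$\sum_{j\geq0}\Lambda_j\bigl((PA_{q,j})[k]\bigr)$.
\end{lemma}
\begin{proof}
Let $d$ be the order of $P$. Averaging $P$ over ${\bf SU}(2)$ does not change
$P[k]$. An invariant operator is a polynomial in $\square$, by induction on the
order. Hence $P[k]=(2k+n)\hat P(\lambda_k)$ for a polynomial $\hat P$ of degree
$\leq d/2$. As $d\lambda_k=(2k+n)\,dk$, the Euler--Maclaurin formula gives a
Laurent expansion
\begin{equation}\label{EM}
\begin{split}
\sum_{k\geq1}P[k]e^{-t\lambda_k}
&=\int_0^\infty\hat P(\lambda)e^{-t\lambda}d\lambda+\Lambda_0(P[k])+O(t)\\
&=\sum_{0\leq j\leq d/2+1}\Lambda_j(P[k])\,t^{-j}+O(t).
\end{split}
\end{equation}
For the second line we used
$\hat P^{(j-1)}(0)=(j-1)!\Res_{k=0}P[k]\lambda_k^{-j}dk$.

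On $V_k$ the operators $K$ and $P$ have norms $O(k)$ and $O(k^d)$. Moreover $K$
changes $k$ by at most $1$, and $\lambda_{k+1}-\lambda_k=O(k)$. So truncating
\eqref{Aqj} before $t^l$ changes $\Tr PA_q(t)e^{-t\square}$, for $t\leq1$, by
\[
O\Bigl(\sum_kk^{d+q+1}(tk)^le^{Ctk-tk^2}\Bigr)=O\bigl(t^{(l-d-q-2)/2}\bigr).
\]
The expansion and its constant term now follow from \eqref{EM} applied to the
$PA_{q,j}$. Finally, $A_q(t)e^{-t\square}$ has norm $O(k^qe^{-t\lambda})$ on
$V_k$, where $\lambda$ is the least eigenvalue $\lambda_{k'}$ occurring with
$k'\geq k-q$. This proves the claims for $t\geq1$.
\end{proof}

\section{The zeta function and the local term}\label{sSplit}
Define $\alpha_q(t)$ and $\beta_q(t)$, with values in $\BC[[x]]$, by
\[
\Trs Ne^{xM-t\square-yK}=\sum_{q\geq0}\alpha_qy^q,\qquad
\frac yt\Trs\vp\,e^{xM-t\square-yK}=\sum_{q\geq1}\beta_qy^q,
\]
and set
\[
Z_n(s):=\sum_{k\geq1}\chi_{2k+n}\lambda_k^{-s},\qquad
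D_n:=\sum_{q\geq1}\frac{x^q}q\CT\alpha_q .
\]
Each coefficient of $Z_n$ with respect to $x$ is continued meromorphically
in $s$.

\begin{prop}\label{split}
One has $\tau_n=Z_n'(0)+D_n$.
\end{prop}
\begin{proof}
Put $\db^*_u:=\db^*+u\iota$ and
$\square_u:=\db\db_u^*+\db_u^*\db=\square+uK$. The operator
$G:=e^{xM-t\square_u}$ commutes with $\db$ and $\db_u^*$. On $\fA^1$ one has
$K=\db[\db_u^*,\vp]=\square_u\vp-\db\vp\db_u^*$. Therefore
\[
\partial_u\Trs NG=t\Tr_{\fA^1}KG
=t\Tr_{\fA^1}\vp\square_uG-t\Tr_{\fA^0}\vp\square_uG
=t\partial_t\Trs\vp G .
\]
Multiply by $u$ and compare the coefficients of $u^q$, with $y=tu$. This gives
$q\alpha_q=q\beta_q+t\beta_q'$. It follows that $\CT\alpha_q=\CT\beta_q$ and
\[
\gamma_n=\alpha_0+\sum_{q\geq1}x^q(\alpha_q-\beta_q)
=\alpha_0+\sum_{q\geq1}\frac{x^q}q\,t\beta_q' .
\]
Clearly $\cM\alpha_0=Z_n'(0)$. By Lemma~\ref{heat}, $\beta_q=O(1/t)$ at
infinity, and integration by parts shows
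\[
\cM(t\beta_q')=\frac\partial{\partial s}\Big|_{s=0}\frac s{\Gamma(s)}
\int_0^\infty t^{s-1}\beta_q\,dt=\CT\beta_q .\qedhere
\]
\end{proof}

\begin{prop}\label{zeta}
With $S_n:=\sum_{k=1}^n\chi_{2k-n}\log k$,
\[
Z_n'(0)=S_n-\psi(x)\left(\frac{\cosh\frac{nx}2}{x^2}\right)^*
+\frac{\cosh\frac{nx}2}{\sinh\frac x2}
\sum_{m\geq1\text{\rm\ odd}}2\zeta'(-m)\frac{x^m}{m!}.
\]
\end{prop}
\begin{proof}
First replace $\lambda_k^{-s}$ by $\frac12(k^{-2s}+(k+n)^{-2s})$. After a shift
of the index, $Z_n(s)$ becomes
\[
\frac12\sum_{k\geq1}(\chi_{2k+n}+\chi_{2k-n})k^{-2s}
-\frac12\sum_{k=1}^n\chi_{2k-n}k^{-2s}.
\]
As $\chi_{2k+n}+\chi_{2k-n}=2\cosh\frac{nx}2\sinh kx/\sinh\frac x2$, the
derivative at $0$ consists of the first and the last term of the claim.

It remains to compute the error. Put $a:=\frac n2$ and $\rho:=k+a$, so that
$\lambda_k=\rho^2-a^2$. By the binomial series
\[
\lambda_k^{-s}-\frac{(\rho-a)^{-2s}+(\rho+a)^{-2s}}2
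=\sum_{l\geq1}e_l(s)a^{2l}\rho^{-2l-2s},
\]
where
\[
e_l(s)=(-1)^l\binom{-s}l-\binom{-2s}{2l}
=-\frac{s^2}l(2\cH_{2l-1}-\cH_{l-1})+O(s^3).
\]
Multiply by $\rho^{2j+1}$ and sum over $k$. Since the $e_l$ vanish to second
order, only the pole $\frac1{2s}$ of $\sum_k\rho^{-1-2s}$ contributes to the
derivative at $0$. It occurs for $l=j+1$ and yields
$-\frac{a^{2j+2}}{2j+2}(2\cH_{2j+1}-\cH_j)$. Inserting this in the expansion of
$\chi_{2k+n}=\sinh\rho x/\sinh\frac x2$ in powers of $\rho$ gives the middle
term.
\end{proof}

\section{High powers of the line bundle}\label{sHigh}
Set $\eps:=1/n$, and let $\fm$ be the maximal ideal of $\BC[[x,\eps]]$.

\begin{defin}
Let $(f_n)_{n\geq1}$ be a sequence in $\BC[[x]]$ whose coefficients are Laurent
polynomials in $n$, regarded as one element of $\BC((\eps))((x))$. We say that
it has \emph{amplitude} $U(x,0)$ if
\[
f_n=e^{nx/2}U(x,\eps)+e^{-nx/2}U(-x,\eps)\quad\text{with }
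U\in x^{-1}\BC[[x,\eps]].
\]
\end{defin}
Amplitudes are additive. They detect the kernel of the operator
\[
\delta f_n:=f_{n+1}-2\cosh\tfrac x2\,f_n+f_{n-1}.
\]

\begin{lemma}\label{unique}
Let $f_0,f_1,\dots$ be even power series with $\delta f_n=0$ for all $n\geq1$.
If $(f_n)_{n\geq1}$ has amplitude $0$, then $f_n=0$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Solving the recursion gives $f_n=e^{nx/2}u(x)+e^{-nx/2}u(-x)$ with
$u=(f_1-e^{-x/2}f_0)/(2\sinh\frac x2)$. So it suffices to show that the zero
sequence is represented only by $U=0$. Give $x$ and $\eps$ the degree $1$, so
that $\xi:=nx$ has degree $0$. The part of $U$ in degree $d$ is $x^dU_d(\xi)$
for a Laurent polynomial $U_d$, and it satisfies
$e^\xi U_d(\xi)=(-1)^{d+1}U_d(-\xi)$. As $e^\xi$ is not a rational function,
$U_d=0$.
\end{proof}

Put $I(x):=\sum_{m\geq1}\cH_m\zeta(-m)x^m/m!$. This series is odd because of
the trivial zeros of $\zeta$.

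\begin{prop}\label{amplitude}
The sequence $D_n$ has amplitude $I(x)/(2\sinh\frac x2)$.
\end{prop}
\begin{proof}
By Lemma~\ref{heat},
\begin{equation}\label{Dn}
D_n=-\sum_{q\geq1}\sum_{j\geq0}\frac1q\,
\Lambda_j\bigl(x^q(e^{xM}A_{q,j})[k]\bigr),
\end{equation}
with finitely many terms for each power of $x$. We first consider a single pair
$(q,j)$.

1) Let $w(m,k)$ be the diagonal entry of $\eps^jA_{q,j}$ at $f_{k,m}$, for
$k>q$. By \eqref{Aqj} and Lemma~\ref{three} it is a sum over the closed paths
$k=k_0,k_1,\dots,k_q=k$ with steps $+1$, $0$ or $-1$. A step starting at $k'$
contributes the factor $-k'$, $b_{k'}$ or $c_{k'}$, respectively. There is one
more factor, a homogeneous polynomial of degree $j$ over $\BQ$ in the quantities
$\eps(\lambda_{k_l}-\lambda_{k_{l-1}})\in\BZ[\eps,\eps k]$.

Now $b_{k'}$ is odd of degree $1$ in $m$, $c_{k'}$ is even of degree $2$, and a
closed path goes up as often as it goes down. So $w$ is a polynomial in $m$ of
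degree $\leq q$ with the parity of $q$. Write $m=\frac n2+v$ and
${\cal S}:=\BC[[\eps,\eps k]]$. The formulas of Lemma~\ref{three} show that
$b_{k'}/k'$ and $c_{k'}/k'$ lie in ${\cal S}[\eps v]$ and take the values $1$
and $0$ at $\eps=0$. Hence
\begin{equation}\label{shape}
w\bigl(\tfrac n2+v,k\bigr)=\sum_{0\leq a,l\leq q}s_{al}\,k^a(\eps v)^l,\qquad
s_{al}\in{\cal S}.
\end{equation}
At $\eps=0$ only the constant path remains. There \eqref{shape} equals
$(-k)^q/q!$ if $j=0$, and $0$ if $j>0$.

2) We have
$\chi_{2k+n}=e^{nx/2}\frac{e^{kx}}{2\sinh(x/2)}+(x\mapsto-x)$, and the operator
$x^qw(\partial_x,k)$ commutes with $x\mapsto-x$. Thus
\begin{equation}\label{twoends}
\eps^jx^q(e^{xM}A_{q,j})[k]=x^qw(\partial_x,k)\chi_{2k+n}
=e^{nx/2}Q(x)+e^{-nx/2}Q(-x)
\end{equation}
with
\[
Q(x):=x^q\,w\bigl(\tfrac n2+\partial_x,k\bigr)\frac{e^{kx}}{2\sinh\frac x2}.
\]
For $k>q$, each coefficient of $(e^{xM}A_{q,j})[k]$ is therefore a rational
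function of $(k,n)$ whose denominator is a product of factors
$2k+n+{\rm const}$. For every $n$ it is a polynomial in $k$ by
Lemma~\ref{heat}, so by division with remainder it is a polynomial in $(k,n)$.
Consequently the coefficients of $D_n$ are Laurent polynomials in $n$, and
\eqref{twoends} is an identity in $\BC[k]((\eps))((x))$. It shows that
\[
\Lambda_j\bigl(x^q(e^{xM}A_{q,j})[k]\bigr)
=e^{nx/2}U_{q,j}(x,\eps)+e^{-nx/2}U_{q,j}(-x,\eps),
\]
where
\[
U_{q,0}:=\Lambda_0(Q),\qquad
U_{q,j}:=\frac{\partial^{j-1}}{\partial k^{j-1}}\Big|_{k=0}
\frac Q{(1+\eps k)^j}\quad(j\geq1).
\]

3) For $l\leq q$ one has
\[
x^q(\eps\partial_x)^l\frac{e^{kx}}{2\sinh\frac x2}
\in x^{q-l}\eps^l\cdot x^{-1}\BC[[x,xk]].
\]
Together with \eqref{shape} this implies that the coefficient of $k^d$ in $xQ$
lies in $\fm^{\max(q,d)}$. Hence $U_{q,j}\in x^{-1}\fm^{\max(q,j-1)}$. The sum
$U:=-\sum_{q,j}U_{q,j}/q$ is thus finite in each total degree, and it
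represents $D_n$ by \eqref{Dn}. At $\eps=0$ only the terms with $j=0$ survive,
and
\begin{align*}
2\sinh\tfrac x2\cdot U(x,0)
&=-\sum_{q\geq1}\frac1q\,\Lambda_0\Bigl(\frac{(-kx)^q}{q!}e^{kx}\Bigr)\\
&=\sum_{m\geq1}\zeta(-m)\frac{x^m}{m!}\sum_{q=1}^m\frac{(-1)^{q-1}}q\binom mq .
\end{align*}
The inner sum is $\int_0^1\frac{1-(1-u)^m}u\,du=\cH_m$.
\end{proof}

\section{The Euler sequence}\label{sEuler}
\begin{prop}\label{recursion}
For $n\geq1$,
\[
\delta\tau_n=\chi_{n+1}\log\frac{n+1}n
+\int_{-1}^1\psi(rx)\cosh\frac{nrx}2\cdot
\frac{2\cosh\frac{rx}2-2\cosh\frac x2}{x^2(1-r^2)}\,dr .
\]
\end{prop}
\begin{proof}
Let $\mtr{\cal L}$ be the hyperplane bundle on $B=\BP^d\BC$ and take
$\mtr E=\mtr{\cal L}\oplus\mtr{\cal L}{}^{-1}$, $x=2c_1(\mtr{\cal L})$. The
forms $1,x,\dots,x^d$ are linearly independent modulo
${\rm im}\,\partial+{\rm im}\,\db$, and $d$ is arbitrary. So it is enough to
prove the formula on $B$. We apply \eqref{ses} to
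\[
{\cal F}:={\cal E}\otimes\mtr{\cO(\ell)}:\quad
0\to\mtr{\cO(\ell-1)}\to\pi^*\mtr E\otimes\mtr{\cO(\ell)}\to\mtr{\cO(\ell+1)}\to0 .
\]
There are no higher direct images, since $\ell\geq0$. As
$\ch(\mtr E)=2\cosh\frac x2$, the left hand side of \eqref{ses} is
$\delta\tau_n$ by Proposition~\ref{reduce}.

The sequence $\pi_*{\cal F}$ is associated to the Clebsch--Gordan sequence
\[
0\to{\rm Sym}^{\ell-1}\to{\rm Sym}^1\otimes{\rm Sym}^\ell\to{\rm Sym}^{\ell+1}\to0
\]
of ${\bf SL}_2(\BC)$-modules, so it splits holomorphically and orthogonally.
Its first map is isometric. The vector $z_0\otimes z_0^\ell$ is orthogonal to
the kernel of the second map and has squared norm $\int\vp^\ell\sigma=\frac1n$.
Its image $z_0^{\ell+1}$ has squared norm $\frac1{n+1}$. By Schur's lemma the
$L^2$-metric on the last term is $\frac n{n+1}$ times the quotient metric.
Hence $\widetilde\ch(\pi_*{\cal F})=\chi_{n+1}\log\frac{n+1}n$.

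Next, $h:=c_1(\mtr{\cO(1)})=\sigma+\frac{rx}2$ with $r:=1-2\vp$. One has
$\sigma^2=0$, and $r$ maps the measure $\sigma$ on a fibre to $\frac12dr$ on
$[-1,1]$. The Chern forms $(c_1,c_2)$ of $\mtr{\cO(-1)}\oplus\mtr{\cO(1)}$ and
of $\pi^*\mtr E$ are $(0,-h^2)$ and $(0,-x^2/4)$, and
$\ch=2\cosh\sqrt{-c_2}$ modulo $c_1$. By (III) and the product rule
$\widetilde{\phi_1\phi_2}=\widetilde\phi_1\,\phi_2(\mtr F)
+\phi_1(\mtr F{}'\oplus\mtr F{}'')\,\widetilde\phi_2$ (\cite[1.3.1]{GS}),
\[
\widetilde\ch({\cal F})=e^{\ell h}\,\widetilde\ch({\cal E})
=e^{\ell h}\,\sigma\,\frac{2\cosh h-2\cosh\frac x2}{h^2-x^2/4}.
\]
Finally $T\pi\cong\cO(2)$ gives
$\Td(\mtr{T\pi})e^{\ell h}=\frac12\psi(2h)e^{nh}$. Because of the factor
$\sigma$ we may replace $h$ by $\frac{rx}2$. The odd part in $r$ integrates to
zero, and $-\int_{\BP E/B}\Td(\mtr{T\pi})\widetilde\ch({\cal F})$ becomes the
stated integral.
\end{proof}

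\section{The torsion form}\label{sFinal}
\begin{proof}[Proof of Theorem \ref{main}]
Put $F_n:=T_{n-1}(x^2)$. Since $F_{-n}=F_n$, Proposition~\ref{reduce} reduces
the theorem to the equality $\tau_n=F_n$ for $n\geq0$. We check the two
hypotheses of Lemma~\ref{unique} for $\tau_n-F_n$.

From
$\int_{-1}^1\frac{1-r^{2m+2}}{1-r^2}dr=\sum_{j=0}^m\frac2{2j+1}
=2\cH_{2m+1}-\cH_m$ one gets
\begin{equation}\label{star}
\left(\frac{f(x)}{x^2}\right)^*=\int_{-1}^1\frac{f(x)-f(rx)}{x^2(1-r^2)}\,dr
\end{equation}
for every even power series $f$. Thus
\[
F_n=S_n+\int_{-1}^1
\frac{\psi(rx)\cosh\frac{nrx}2-\psi(x)\cosh\frac{nx}2}{x^2(1-r^2)}\,dr
+\frac{\cosh\frac{nx}2}{\sinh\frac x2}R(x).
\]
The operator $\delta$ multiplies $\cosh\frac{nrx}2$ by
$2\cosh\frac{rx}2-2\cosh\frac x2$. It annihilates $\cosh\frac{nx}2$ and each
$\chi_{2k-n}$. So only $k=n$ and $k=n+1$ contribute to $\delta S_n$, and
$\delta S_n=\chi_{n+1}\log\frac{n+1}n$. By Proposition~\ref{recursion},
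$\delta(\tau_n-F_n)=0$ for $n\geq1$.

Propositions \ref{split} and \ref{zeta} and equation \eqref{star} give for
$n\geq1$
\begin{equation}\label{difference}
\tau_n-F_n=\left(D_n-\frac{\cosh\frac{nx}2}{\sinh\frac x2}I(x)\right)
-\frac1x\int_{-x}^xH(v,x)e^{nv/2}dv,
\end{equation}
where $H(v,x):=\frac{\psi(v)-\psi(x)}{x^2-v^2}\in\BQ[[v^2,x^2]]$. The bracket
has amplitude $0$ by Proposition~\ref{amplitude}. By repeated integration by
parts, the integral term is represented by
\[
U(x,\eps)=\frac{2\eps}x\sum_{j\geq0}(-2\eps)^j(\partial_v^jH)(x,x),
\]
so it has amplitude $0$ as well. Lemma~\ref{unique} now shows $\tau_n=F_n$.
\end{proof}

\begin{Rem}
The lowest coefficients can be checked without the Euler sequence. At $x=0$ one
has $D_n=0$, and Proposition~\ref{zeta} gives the Ray--Singer torsion
$4\zeta'(-1)-\frac{n^2}2+\sum_{k=1}^n(2k-n)\log k$. The coefficient of $x^2$ in
\eqref{Dn} receives the contributions $\frac1{360}-\frac{n^2}{72}$,
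$\frac1{72}$, $-\frac1{60}$ and $\frac1{180}$ from $(q,j)=(1,0)$, $(2,2)$,
$(2,3)$ and $(2,4)$. Thus $D_n=(\frac1{180}-\frac{n^2}{72})x^2+O(x^4)$, in
agreement with the vanishing of \eqref{difference}.
\end{Rem}

\end{document}
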